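# The monopolist's free boundary can have positive area

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the planar Rochet–Choné problem, buyers who choose the same product form line segments issuing from the boundary of the domain. McCann, Rankin and Zhang conjectured that the *stray* segments, which satisfy the Neumann condition at their base, fill zero area. We disprove this. There is a $C^\infty$ uniformly convex domain on which both the stray segments and the free boundary between bunched and unbunched buyers have positive area. In contrast, a domain with real-analytic boundary carries at most countably many one-ended stray segments. Neither result assumes boundary regularity of the solution.

## 1. Introduction

The monopolist's problem of Rochet and Choné [RC] is the basic model of pricing when buyers hold several pieces of private information. For quadratic costs and buyers spread uniformly over a bounded, open, convex set $\Omega\subset\mathbf R^2$, it asks us to

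$$\text{minimize }\int_\Omega\Big(\tfrac12|Du-x|^2+u\Big)\,dx\quad\text{over convex }u:\overline\Omega\to[0,\infty).\tag{1.1}$$

Throughout, $u$ is the unique minimizer. Buyer $x$ selects the product $Du(x)$. A *bunch* is the set on which $u$ agrees with one of its supporting affine functions.

McCann, Rankin and Zhang [MRZ, Theorem 1.1] split $\Omega$ into three parts:

- the excluded buyers $\Omega_0\subset\{u=0\}$;
- an open set $\Omega_2$, on which $u$ is strictly convex and $\Delta u=3$;
- a union $\Omega_1$ of one-dimensional bunches, each reaching $\partial\Omega$.

We call a one-dimensional bunch a *chord* if both its ends lie on $\partial\Omega$, and a *ray* if only one does. That end is the *base* of the ray and the other is its *tip*. Let $\nu$ be the outer normal. A ray with base $x$ and product $y$ is *tame* if its distortion $g=(y-x)\cdot\nu$ is positive, and *stray* if $g=0$. The free boundary is $\Gamma=\Omega\cap\partial\Omega_1\cap\partial\Omega_2$.

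Near a tame ray, $\Gamma$ is the free boundary of a nondegenerate obstacle problem. There it has dimension less than two [MRZ], in fact dimension one [MOR], and is a $C^1$ curve [CFZ]. These results are conditional on regularity of $u$ up to $\partial\Omega$; see [MRZ, §1.5].

Stray rays have remained the obstruction to a global theory. It is conjectured in [MRZ, §1.2] that they always fill zero area, and proved in [MRZ, Lemma 7.5] that polygons carry only countably many when $u$ is $C^{1,1}$. McCann, O'Brien and Rankin [MOR, Corollary 1.2] show that the whole free boundary, away from chords, has dimension at most one. Their hypothesis (d) includes the conjecture, and they suggest that their conclusions may hold on all convex domains.

### 1.1. Results

**Theorem 1.1 (A free boundary of positive area).** *There exist a bounded convex domain $\Omega\subset(0,\infty)^2$, whose boundary is $C^\infty$ with positive curvature, an open arc $J\subset\partial\Omega$, and a Cantor set $E\subset J$ of positive length, such that:*

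1. *Every point of $J$ is the base of a ray. The lengths of these rays are bounded below, and near each of them $u$ is $C^{1,1}$ up to $\partial\Omega$.*
2. *The rays based in $J\setminus E$ are tame and those based in $E$ are stray. The stray rays fill positive area.*
3. *Every ray based in $E$ contains a segment of fixed length lying in $\Gamma$. Thus $\Gamma$ has positive area.*

So hypothesis (d) cannot be removed from [MOR], and the restriction to tame rays in the regularity theory is necessary. The next theorem shows what any such example must look like.

**Theorem 1.2 (Stray rays accumulate only at tangencies of infinite order).** *Let $\Omega$ be strictly convex with $C^\infty$ boundary. Suppose a stray ray with nonzero product is a Hausdorff limit of other stray rays. Then there is a quadratic polynomial $Q$, whose Hessian has eigenvalues $0$ and $3$, such that $(DQ-x)\cdot\nu$ vanishes to infinite order along $\partial\Omega$ at the base of that ray.*

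*If $\partial\Omega$ is real-analytic, there are at most countably many stray rays.*

Theorem 1.2 concerns one-ended rays, as does hypothesis (d). We make no claim about chords.

**Remark 1.3 (Comparison with the obstacle problem).** For the classical obstacle problem, smooth obstacles can produce wild singular sets [Sc], while analytic ones in the plane cannot [Sa]. Even the wild free boundaries have zero area [C]. In (1.1) the coefficients are constant, but the solution generates its own obstacle, and this obstacle can degenerate.

### 1.2. Method and plan of the paper

A thin channel between two long rays shields its interior exponentially well. An extremely small positive distortion at the base of the channel therefore produces another long ray. Repeating this in the gaps of a fat Cantor set gives long rays over the Cantor set itself, where the distortion may vanish. Since the distortion belongs to the unknown solution, we realize the desired profile by a fixed point argument on the shape of $\Omega$.

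Several ingredients come from earlier work.

- Localization to bunches is due to [RC], in the form proved in [MRZ].
- The moment identities on rays and the reduction to an obstacle problem come from [MZ] and [MRZ, §§5–6].
- Our channel estimate is a quantitative form of the strip argument in [MRZ, Lemma 6.4].
- Testing over the cap cut off by a chord, and excluding sectors by rigidity, have counterparts in [CFZ].

Section 2 establishes the boundary theory we need, without Assumptions 1 and 2 of [MRZ]. Section 3 constructs a family of domains, and Section 4 shows that their rays are long. Sections 5 and 6 prove the two theorems.

## 2. Rays near the fixed boundary

In this section $\Omega$ is strictly convex with $C^{1,1}$ boundary. Parametrize $\partial\Omega$ clockwise by arclength $\gamma(t)$. Write $\tau=\gamma'$ and $n=-\nu$, so that $\tau'=\kappa n$. Let $y(t)$ be the inner trace of $Du$, and put

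$$g=(y-\gamma)\cdot\nu,\qquad v=(y-\gamma)\cdot\tau .$$

For almost every $t$, a ray based at $\gamma(t)$ has product $y(t)$. We write it as $\{\gamma+r\xi:0\le r\le R\}$, where

$$\xi=(\cos\theta,\sin\theta)=\cos\alpha\,n+\sin\alpha\,\tau,\qquad \xi^\perp=\cos\alpha\,\tau-\sin\alpha\,n,\qquad|\alpha|<\pi/2 .$$

### 2.1. Localization and the equations on a ray

We use the following known facts.

**(F1)** The function $u$ is Lipschitz with constant $2\sup_\Omega|x|$ [MRZ, Lemma A.1]. It belongs to $C^{1,1}_{\rm loc}(\Omega)$, by a theorem of Caffarelli and Lions; see [MRZ2].

**(F2)** Every bunch meeting $\Omega$ is a point of $\Omega_2$, a ray, a chord, or $\{u=0\}$ [MRZ, Theorem 1.1].

**(F3)** Let $\sigma=(3-\Delta u)\,dx+g\,dt$. Then $\int u\,d\sigma=0$. There is a point $z_0$ with $u(z_0)=0$ such that
$$\int_A\varphi\,d(\sigma-|\Omega|\delta_{z_0})\ge0$$
for every convex $\varphi$ and every Borel union $A$ of level sets of $Du$, extended to $\partial\Omega$ by its trace [MRZ, Theorem A.6].

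**(F4)** Suppose $V\ge0$ and $m1_{\{V>0\}}\le\Delta V\le3\cdot1_{\{V>0\}}$. Then $V$ grows at most quadratically away from its zeros, and $V(x)>0$ implies $\sup_{B_\delta(x)}V\ge m\delta^2/4$ [C].

At the base of a ray, set

$$\omega=2g/R^2,\qquad\lambda=3\cos\alpha+4g/R .$$

**Lemma 2.1 (Equations on rays).**

*(a) Area on the union of all rays is the image of $(\cos\alpha+r\omega)\,dr\,dt$. Almost everywhere, $\omega\ge0$ and*

$$3-\Delta u=\frac{(3r-2R)\,\omega}{\cos\alpha+r\omega}.\tag{2.1}$$

*(b) Consider a family of rays crossing a fixed compact segment of $\Omega$, at a definite distance from their ends. Suppose they are uniformly transversal to this segment and to $\partial\Omega$. Then $t,\theta,y$ are Lipschitz functions of the crossing point $z$. Almost everywhere,*
$$dt/dz>0,\qquad d\theta=\omega\,dt,\qquad dy=\lambda\xi^\perp dt .$$

*(c) We have $g=0$ at almost every boundary point where $u>0$ and whose bunch is a single point.*

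*Proof.* Countably many families as in (b) cover all rays. In such a family $\theta$ is Lipschitz in $z$, because the rays do not cross. Hence $t$ is Lipschitz, and so is $y$ by (F1). Let dots denote $z$-derivatives, with $z$ oriented so that $\dot t\ge0$.

The area element is $(\cos\alpha\,\dot t+r\dot\theta)\,dr\,dz$. Since $D^2u\,\xi=0$, we have $\dot y=\Lambda\xi^\perp$, where $\Lambda=\Delta u\,(\cos\alpha\,\dot t+r\dot\theta)$ is independent of $r$. By (F3), for almost every $z$ the measure

$$g\dot t\,\delta_0+(3\cos\alpha\,\dot t+3r\dot\theta-\Lambda)\,dr\quad\text{on }[0,R]$$

annihilates $1$ and $r$, and is nonnegative on $r^2$. This gives

$$\Lambda=3\cos\alpha\,\dot t+2R\dot\theta,\qquad 2g\dot t=R^2\dot\theta,\qquad\dot\theta\ge0 .$$

If $\dot t=0$, then $\dot\theta=0$ and the area element vanishes, which is impossible at the crossing point. This proves (a) and (b). For (c), apply (F3) with $\varphi=\pm1$ to Borel sets of such boundary points. ∎

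Call an open set $U\subset\mathbf R^2$ *chord-free* if $u>0$ on $U\cap\overline\Omega$ and no chord meets $U$. Let $x$ lie in an open boundary arc contained in such a set. Then all rays passing close enough to $x$ are based in that arc, since otherwise they would converge to a chord.

**Lemma 2.2 (The gradient is continuous away from chords).** *If $U$ is chord-free, then $Du$ is locally Hölder continuous on $U\cap\overline\Omega$. The estimate depends only on $U$, the geometry of $\Omega$, and the bound in (F1).*

*Proof.* Let $B\subset U\cap\Omega$ be a ball of small radius $\rho$, at distance comparable to $\rho$ from $\partial\Omega$. By (2.1),
$$\Delta u-3\le\frac{2R\omega}{\cos\alpha+r\omega}\le\frac{2R}{r}.$$
Consider a ray whose base is at distance $s$ from $B$.

If $R\le s\rho^{-1/2}$, then $\Delta u\le C\rho^{-1/2}$ on its intersection with $B$. Otherwise it contributes at most $2\rho\cdot4g/R\le C\rho^{3/2}/s$ to $\int_B(\Delta u-3)$, per unit length of base. Integrating over the bases gives

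$$\int_B\Delta u\le C\rho^{3/2}\log(1/\rho).$$

For a convex function, the oscillation of $Du$ on $\frac12B$ is at most $C\rho^{-1}\int_B\Delta u$. Summing along chains of such balls proves the lemma. ∎

In a chord-free set, therefore, $g$ is continuous and nonnegative, and each boundary point is the base of at most one ray.

### 2.2. Arcs of positive distortion

**Proposition 2.3 (Positive distortion gives a foliation by rays).** *Let $g>0$ on an open boundary arc contained in a chord-free set. Then every point of the arc is the base of a ray, and $R$ is locally bounded below. The functions $\theta$ and $y$ are locally Lipschitz, with*

$$\theta'=\frac{2g}{R^2},\qquad y'=\lambda\xi^\perp,\qquad g'=\kappa v+\lambda\sin\alpha .\tag{2.2}$$

*Proof.* Work near a point $t_0$, where $g\ge m>0$. Constants may depend on $m$. By Lemma 2.1(c), almost every point is the base of a ray. The sets $K_r=\{R\ge r\}$ are closed.

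*Step 1. The rays spread.* Let $r$ be small and let $(t_1,t_2)$ be a gap of $K_r$. Put $s=t_2-t_1$ and $\delta\theta=\theta(t_2)-\theta(t_1)$.

By Lemma 2.1(a), the first halves of the rays based in a set $A$ cover area at least $\frac14\int_Ag$. The rays of the gap are shorter than $r$. Applying the area bound to a subarc of length $\min\{s,r\}$ shows that $s\le Cr^2$.

The first halves of these rays lie between the lines of the two bounding rays, within distance $r$ of $\gamma(t_1)$. Hence $ms\le Cr(s+r(\delta\theta)_+)$. For small $r$ this gives

$$0<s\le Cr^2\,\delta\theta .\tag{2.3}$$

Together with Lemma 2.1(b), this shows that $\theta$ is nondecreasing on each $K_r$, and hence on their union. Then $\alpha$ is nondecreasing too, so it stays away from $\pm\pi/2$ near $t_0$. In particular, the prolonged rays do not cross there.

*Step 2. The product is absolutely continuous.* Let $D$ be the region between the two bounding rays, within distance $r/2$ of the gap. Only rays based in the gap enter $D$. By (2.1) and (2.3),

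$$\int_D\Delta u\le3|D|+4\int_{t_1}^{t_2}g\le Cr^2\,\delta\theta .$$

Integrating $|D^2u|\le\Delta u$ across $D$ gives $|y(t_2)-y(t_1)|\le Cr\,\delta\theta$. So the gaps of $K_r$ contribute $O(r)$ to the variation of $y$. Letting $r\to0$ in Lemma 2.1(b) yields $dy=\lambda\xi^\perp dt$.

*Step 3. An obstacle problem.* Fill in the jumps of the graph of $\theta$, and parametrize the graph by $t+\theta$. Then $t,\theta,y$ are Lipschitz in this parameter, and we denote their derivatives by dots. The half-lines $\gamma+r\xi$ foliate a one-sided neighbourhood of $\gamma(t_0)$, with a fan at each jump.

On each half-line, let $u_1$ equal the tangent plane of $u$ at its base. Since $\dot y\perp\xi$, we have $Du_1=y$, and

$$3-\Delta u_1=\frac{3r\dot\theta-4(g/R)\dot t}{\cos\alpha\,\dot t+r\dot\theta}.$$

This equals $3$ where $\dot t=0$, and equals the right side of (2.1) elsewhere.

The function $V=u-u_1\ge0$ vanishes on the rays, and $\{V>0\}\subset\Omega_2$. Thus $c\le\Delta V\le3$ on $\{V>0\}$. Since $V$ and $DV$ vanish on $\partial\Omega$, we may extend $V$ by zero and apply (F4).

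*Step 4. The function $V$ vanishes near $\gamma(t_0)$.* Suppose not. By (F4), a subsequence of $\rho^{-2}V(\gamma(t_0)+\rho x)$ converges, as $\rho\to0$, to some $V_0\not\equiv0$.

Outside the possible fan at $t_0$, the area of $\{V>0\}\cap B_\rho(\gamma(t_0))$ is at most

$$C\rho\,|\{R\le C\rho\}|+C\rho^2\,d\theta\big(\{0<|t-t_0|\le C\rho\}\big)=o(\rho^2).$$

Here we used $\int g/R^2<\infty$. So there is a fan at $t_0$. It is a sector of opening less than $\pi$, with $\Delta V_0=3$ inside and $V_0=0$ outside.

Uniqueness for the Cauchy problem gives $V_0=\frac32\operatorname{dist}(\cdot,L)^2$ in the sector, for each of its two bounding lines $L$. This is impossible.

Thus $R$ is bounded below near $t_0$, and Lemma 2.1(b) gives the first two equations in (2.2). The third follows from $g'=\kappa v-y'\cdot n$. ∎

We record the obstacle problem for later use. Suppose the prolonged rays of an arc satisfying (2.2) foliate a region met by no other nontrivial bunch. There $V=u-u_1$ satisfies

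$$\Delta V=\frac{(3r-2R)\theta'}{\cos\alpha+r\theta'}\,1_{\{r>R\}},\qquad \frac{2g}{R+2g}\le\Delta V\le3\ \text{ on }\{V>0\}.\tag{2.4}$$

**Lemma 2.4 (Large curvature forces bunching).** *Let $\gamma([t_1,t_2])$ lie in a chord-free set. Suppose $\kappa v\ge\frac32+\beta$ almost everywhere on it, with $\beta>0$. Then $g>0$ on $(t_1,t_2]$. For $t_1<t'<t\le t_2$,*

$$g(t)\ge\Big(g(t')+\tfrac\beta2(t-t')\Big)\,e^{-4(\theta(t)-\theta(t'))/\beta}.\tag{2.5}$$

*Proof.* Suppose $g\equiv0$ on a subarc. By (2.1), $\Delta u=3$ near its midpoint. By convexity, $Du$ is Lipschitz there and $n\cdot D^2u\,\tau\le\frac32$. Then $g'=\kappa v-y'\cdot n\ge\beta$, a contradiction. So $\{g>0\}$ is dense.

On each of its components, (2.2) gives

$$g'\ge\beta-\frac{4g}R\ge\frac\beta2-\frac{4g}{\beta}\,\theta' .$$

This integrates to (2.5). Since $\theta$ is bounded and $g$ is continuous, no component can end at a zero of $g$ in $(t_1,t_2]$. ∎

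## 3. A family of domains

### 3.1. An explicit starting point

Write $x-e_1=s(\cos\psi,\sin\psi)$. Set

$$u_*=\tfrac34(s^2-1)-\tfrac32\log s\quad(s\ge1),\qquad u_*=0\quad(s\le1).$$

This function is convex and $C^{1,1}$. For $s>1$ its Hessian has eigenvalues $\frac32(1\pm s^{-2})$. There the field $X=Du_*-x$ has polar components

$$X_s=\frac s2-\frac3{2s}-\cos\psi,\qquad X_\psi=\sin\psi .$$

Follow $X$ backwards from $(1,1)$. The angle $\psi$ decreases. The inequality $X_s<0$ persists, because $X_s$ would be strictly decreasing wherever it vanished. So the orbit converges to $(4,0)$.

Its curvature is $-3s^{-2}X_sX_\psi/|X|^3>0$. Its forward direction has angle at least $\pi/2$, and at $(1,1)$ it points to the origin.

Hence this orbit, its reflection in the $x_1$-axis, and the segments from $0$ to $(1,\pm1)$ bound a convex domain $\Omega_*\subset\{|x_2|<x_1\}$. On its boundary $X\cdot\nu=0$. At $P=(1,-1)$, approached along the orbit,

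$$\tau=\frac{(-1,1)}{\sqrt2},\qquad X=\sqrt2\,\tau,\qquad\kappa=\kappa_0:=\frac3{2\sqrt2},\qquad D^2u_*=3e_2\otimes e_2 .$$

In particular $\kappa_0\,X\cdot\tau=\frac32$, the critical value in Lemma 2.4.

Let $\varepsilon>0$ be small, and put

$$d=\varepsilon^{1.5},\qquad H=\varepsilon^{1.31}.$$

Until the end of §5.1, constants do not depend on $\varepsilon$ or on the parameters introduced below. The exponents are not optimized.

Let $x_0$ be the point of the lower orbit at distance $\varepsilon^{.99}$ from $P$, with tangent $\tau_0$ and outer normal $\nu_0$. Let $U=B(x_0,\varepsilon^{.99}/10)$. On the concentric ball $3U$,

$$u_*\ge c\varepsilon^{1.98},\qquad D^2u_*\ge c\varepsilon^{.99}I,\qquad D^2u_*=3e_2\otimes e_2+O(\varepsilon^{.99}).\tag{3.1}$$

Fix a smooth closed curve of positive curvature in $\overline{\Omega}_*$ that agrees with $\partial\Omega_*$ in $3U$. Choose it so close to $\partial\Omega_*$ that $\int|X\cdot\nu|\le\varepsilon^3$ along it. Such a curve is obtained by mollifying the support function away from that arc. We will alter it only within distance $2\varepsilon$ of $x_0$, where we place $t=0$.

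### 3.2. The target profile

Start from $[\frac13,\frac23]$. At stage $k\ge1$, delete an open interval of length $4^{-k-1}$ from the middle of each remaining interval. This leaves a Cantor set $E_0$ of positive measure. Put $E=dE_0$.

Fix a smooth $\zeta:[0,1]\to[0,1]$ supported in $[\frac14,\frac34]$, equal to $1$ on $[.3,.4]\cup[.6,.7]$ and to $0$ on $[.45,.55]$. On a gap $(p,p+a)$ of $E_0$, set

$$\Psi(p+as)=\log^2\big(as(1-s)\big)+\zeta(s)/a .$$

We call the two subintervals corresponding to $[.3,.4]$ and $[.6,.7]$ the *dips* of the gap. Outside $[\frac13,\frac23]$, let $\Psi$ be $\log^2\operatorname{dist}(\cdot,E_0)$ times a cutoff that equals $1$ near $E_0$ and is supported in $(0,1)$. Define

$$\hat g(t)=e^{-\Psi(t/d)}\ \text{ off }E,\qquad\hat g=0\ \text{ on }E,\qquad\hat g_\mu=\mu+(1-\mu)\hat g\quad(0\le\mu\le1).$$

Since $|\Psi^{(k)}|\le C_k\operatorname{dist}(\cdot,E_0)^{-k-1}$, the function $\hat g$ is smooth and vanishes to infinite order on $E$.

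Divide $[0,d]\setminus E$, locally finitely, into intervals $I$ of length comparable to $\min\{\varepsilon^2,\operatorname{dist}(I,E)^2/d\}$. Make them short enough that $\hat g$ varies by a factor of at most $2$ on each.

For continuous $q$ on $[0,d]$, define $\mathcal Sq$ as follows. It equals $q$ on $E$. On each $I$ it interpolates between the endpoint values of $q$ by a rescaled fixed smooth step, flat at both ends. Outside $[0,d]$ it is extended by constants.

The operator $\mathcal S$ increases Lipschitz constants by at most a fixed factor. Moreover, $|I|^{-k}\sup_I\hat g\to0$ along the family of intervals, for every $k$. Therefore

$$q\text{ Lipschitz and }|q'|\le\text{const}\cdot\hat g\quad\Longrightarrow\quad\mathcal Sq\in C^\infty .\tag{3.2}$$

### 3.3. The domains

For $(\vartheta,b)\in\mathbf R\times\mathbf R^2$, put $e=(-\sin\vartheta,\cos\vartheta)$ and

$$Y_{\vartheta,b}(x)=3\big(e\cdot(x-x_0)\big)e+b .$$

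Let $\mathcal K$ be the set of Lipschitz maps $q=(\vartheta,b)$ on $[0,d]$ satisfying

$$|\vartheta(0)|+\big|(b(0)-x_0)\cdot\tau_0-\sqrt2\big|\le\varepsilon^{.55},\qquad d|\vartheta'|+|b'|\le\varepsilon^{.55},$$

$$g_0:=(b(0)-x_0)\cdot\nu_0\in[\varepsilon^{2.1},\varepsilon^{1.9}].$$

It is convex, and compact in the uniform norm. For $\mu\in[0,1]$ and $q\in\mathcal K$, define the target

$$g_{\mu,q}(t)=\hat g_\mu(t)\,(g_0+\varepsilon^{.5}t).$$

On $[-3d,4d]$, consider the unit speed curve that starts from $x_0$ in the direction $\tau_0$ and satisfies

$$\big(Y_{\mathcal Sq(t)}(\gamma)-\gamma\big)\cdot\nu=g_{\mu,q}(t).\tag{3.3}$$

Since $|Y-\gamma|$ is close to $\sqrt2$, this is an ordinary differential equation for $\gamma$ with Lipschitz right side.

Along this curve $(Y-\gamma)\cdot\tau=\sqrt2+O(\varepsilon^{.55})$ and $n\cdot DY\tau=\frac32+O(\varepsilon^{.55})$. Differentiating (3.3) shows that its curvature is

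$$k=\kappa_0+\frac{g_{\mu,q}'}{\sqrt2}+O(\varepsilon^{.55}),\qquad|g'_{\mu,q}|\le C\varepsilon^{.4}.\tag{3.4}$$

Choose a cutoff $\chi$ that equals $1$ on $[-2d,3d]$ and is supported in $(-3d,4d)$. Let $\gamma$ now be the curve with the same initial point and direction, and with curvature

$$\kappa=\chi k+(1-\chi)(\kappa_0+\varepsilon^{.98}),\qquad|t|\le2\varepsilon .$$

It still satisfies (3.3) on $[0,d]$. The curvature of $\partial\Omega_*$ here is $\kappa_0+O(\varepsilon^{.99})$, and $g_{\mu,q}(d)-g_{\mu,q}(0)=\varepsilon^2$. So by (3.4), the tangents of the two curves differ by $O(\varepsilon^{1.9})$ on $[0,d]$ and by $O(\varepsilon^{1.98})$ elsewhere.

Write both curves as graphs, and join them by a fixed cutoff over $\varepsilon\le|t|\le2\varepsilon$. This changes the curvature by $O(\varepsilon^{.98})$.

We obtain a uniformly convex $C^{1,1}$ domain $\Omega=\Omega_{\mu,q}\subset\{|x_2|<x_1\}$. It is smooth whenever $\mathcal Sq$ is. The function $G=X\cdot\nu$ on its boundary satisfies

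$$\|G\|_{L^1(\partial\Omega)}\le C\varepsilon^{2.98}.\tag{3.5}$$

The boundary depends continuously on $(\mu,q)$ in $C^1$. By (F1) and uniqueness, the minimizer $u$ on $\Omega_{\mu,q}$ depends continuously on $(\mu,q)$ in the uniform norm.

**Lemma 3.1 (The minimizer stays close to $u_*$).** *For all $(\mu,q)$:*

*(a) $\|u-u_*\|_\infty\le\varepsilon^{2.975}$, and $v=\sqrt2+O(\varepsilon^{.99})$ on $\partial\Omega\cap2U$.*

*(b) The set $U$ is chord-free. A ray meeting $U$ has length $o(\varepsilon^{.99})$, and $x_2$ varies by at most $\varepsilon^{1.4}$ along it.*

*(c) $\int gR^2\,dt\le\varepsilon^{4.96}$, where the integral is over the bases of rays in $U$.*

*Proof.* Put $\phi=u-u_*$. Integration by parts and $\int u\,d\sigma=0$ give

$$\int_\Omega|D\phi|^2+3\int_{\Omega\cap\{u_*=0\}}\phi+\int u_*\,d\sigma=-\int_{\partial\Omega}G\phi .\tag{3.6}$$

All three terms on the left are nonnegative. By Poincaré's inequality, $\|\phi\|_{H^1}^2\le C\|G\|_{L^1}\|\phi\|_\infty$. Since $\phi$ is uniformly Lipschitz, $\|\phi\|_\infty^p\le C_p\|\phi\|_{H^1}^2$ for every $p>2$. Taking $p$ close to $2$ and using (3.5) gives the first bound in (a).

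The function $\phi\circ\gamma$ is uniformly semiconvex in $3U$. Hence $|(\phi\circ\gamma)'|\le C\|\phi\|_\infty^{1/2}$ in $2U$, which gives the bound on $v$.

By (3.1), $u>0$ in $3U$. Suppose $u$ is affine on a segment in $3U$, of length $R$ and vertical extent $h$. Then (3.1) gives
$$\varepsilon^{.99}R^2+h^2\le C\|\phi\|_\infty .$$
This proves the size bounds in (b), for chords as well as rays.

Suppose a chord meets $U$. Let $m$ be its midpoint and $e$ its direction, oriented like $\tau$. It cuts off a small cap $D\subset2U$, which is a union of bunches up to a $\sigma$-null set. The normal component of $Du-x$ is constant on the chord. So (F3) and the divergence theorem give

$$0=\int_D(x-m)\cdot e\,d\sigma=\int_D\big[(Du-x)\cdot e+(x-m)\cdot e\big]\,dx .$$

On each segment across $D$ parallel to $e$, the integral of $(Du-x)\cdot e$ equals the integral of $v$ over the boundary arc with the same endpoints. Since $v\ge1$, the right side is at least $(1-o(1))|D|$. This contradiction proves (b).

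By Lemma 2.1, a ray based in $U$ contributes

$$\int_0^R\frac\omega2\,r(R-r)^2\,\partial^2_{\xi\xi}u_*\,dr\ge c\varepsilon^{.99}gR^2$$

to $\int u_*\,d\sigma$, per unit length of base. The remaining bunches contribute a nonnegative amount by (F3). Now (c) follows from (3.5) and (3.6). ∎

By Lemma 2.2, the function $y$, and hence $g$, depends continuously on $(\mu,q)$, uniformly for $|t|\le\varepsilon$. By (3.4) and Lemma 3.1(a),

$$\kappa v\ge\tfrac32+\varepsilon^{.98}\ \text{ on }[-\varepsilon,\varepsilon]\setminus[0,d],\qquad \kappa v\ge\tfrac32+\tfrac12\varepsilon^{.5}\ \text{ on }[-2d,3d]\setminus[0,d].\tag{3.7}$$

When $\mu=1$, both inequalities also hold on $[0,d]$.

## 4. Lower bounds for the lengths of rays

**Lemma 4.1 (Directions and distortions are pinned).** *Suppose every point of $[0,d]$ is the base of a ray and (2.2) holds there, as is the case if $g>0$ on $[0,d]$. Then $|\theta|\le C\varepsilon^{.9}$ for $|t|\le\varepsilon/2$, and*

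$$g(0)\le C\varepsilon^{1.93},\qquad g\le C\varepsilon^{1.9}\ \text{ on }[-d,3d],$$

$$g\ge c\varepsilon^2\ \text{ on }[-d,0]\cup[2d,3d],\qquad g\ge\tfrac12g(d)\ \text{ on }[d,3d].$$

*If $\mu=1$, the hypothesis holds and $g\ge c\varepsilon^2$ on $[0,d]$.*

*Proof.* By (3.7), Lemma 2.4 and Proposition 2.3, the equations (2.2) hold throughout $(-\varepsilon,\varepsilon)$. In particular $\theta$ is nondecreasing there.

Suppose $|\theta|\le\Delta$ on a subinterval of length comparable to $\varepsilon$. On it, Lemma 3.1(c) gives

$$\int g\le\Big(\int gR^2\Big)^{1/2}\Big(\int g/R^2\Big)^{1/2}\le\varepsilon^{2.48}\Delta^{1/2}.\tag{4.1}$$

We have

$$y-Du_*(\gamma)=(\phi\circ\gamma)'\tau+(g-G)\nu .$$

Differentiate this and integrate against a bump $\eta\ge0$ of unit mass and width comparable to $\varepsilon$, supported in the subinterval. Moving all derivatives on the right onto $\eta$ and $\tau$, we get

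$$\int\eta\,\lambda\,(-\sin\theta,\cos\theta)\,dt=\frac3{\sqrt2}\,e_2+O\big(\varepsilon^{.97}+\varepsilon^{.48}\Delta^{1/2}\big).$$

The second component shows that $\int\eta\lambda\ge2$. Recall that $|\theta|\le3\pi/4+o(1)$. Place $\eta$ at either end of the subinterval, and use the first component and the monotonicity of $\theta$. On a slightly smaller interval we obtain
$$|\theta|\le C(\varepsilon^{.97}+\varepsilon^{.48}\Delta^{1/2}).$$
Starting from $\Delta=\pi$, four repetitions give $|\theta|\le C\varepsilon^{.9}$ for $|t|\le\varepsilon/2$.

Thus $\alpha=-\pi/4+O(\varepsilon^{.9})$, and (2.2) gives $g'\le\kappa v-\frac32+C\varepsilon^{1.8}$. By (4.1), $g\le C\varepsilon^{1.93}$ at some point of $[-\varepsilon/2,-\varepsilon/4]$.

The quantity $\kappa v-\frac32$ is $O(\varepsilon^{.98})$ before $-3d$, is $O(\varepsilon^{.5})$ on $[-3d,0]$, and is $O(\varepsilon^{.4})$ on $[0,3d]$. Integration gives the upper bounds.

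The lower bounds, including the one for $\mu=1$, follow from (2.5) with $\beta=\frac12\varepsilon^{.5}$. The exponential factor there is $1-o(1)$. ∎

Under the hypothesis of Lemma 4.1, formula (2.4) holds in the part of $U$ swept out by the prolonged rays with $|t|\le\varepsilon/4$. Indeed, by Lemma 3.1(b), any ray meeting this region is based in $|t|\le\varepsilon/2$, where $\theta$ is monotone.

Define

$$\mathcal G=\big\{(\mu,q)\in(0,1]\times\mathcal K:\ g\ge\varepsilon^{2.2}\hat g_\mu\text{ on }[0,d]\big\}.$$

This set is relatively closed, and it contains $\{1\}\times\mathcal K$.

**Proposition 4.2 (A tiny distortion suffices for long rays).** *If $(\mu,q)\in\mathcal G$, then $R\ge H$ on $[0,d]$.*

*Proof.* Call $(x-x_0)\cdot e_1$ the *height* of $x$. A *channel* is the region between two prolonged rays based in $[-d,3d]$. Its width is measured in the $x_2$-direction.

*Step 1. One channel.* Suppose both walls of a channel are rays reaching height $h\le3H$, and its width below that height is at most $w$. Suppose its base contains $[t-\delta,t+\delta]$, and $g\ge m$ on this interval. Put

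$$h'=h-C_1w\log\frac1{m\delta^2},$$

where $C_1$ is a large constant, and assume $h'\ge2H$. We claim:

- (i) the ray based at $t$ reaches height $h'$;
- (ii) every subchannel with base length $s\ge\delta$ has width at most $3s$ below height $h'$.

Restrict $V$ to the channel and extend it by zero. Below height $h$ it is bounded, nonnegative and subharmonic, and its support has width at most $w$. By the mean value inequality, its supremum below a given height is halved whenever that height is lowered by $Cw$. Hence $V\le cm\delta^2$ below height $h'+Cw$, where $c$ is as small as we wish if $C_1$ is large.

The lines from $[t-\delta,t+\delta]$ spread, so they cover a ball of radius comparable to $\delta$ about the point of height $h'$ on the line from $t$. In this ball $\Delta V\ge m$ on $\{V>0\}$, by (2.4). So (F4) gives (i).

The width in (ii) is at most $2s+CH\int\theta'\,dt$. For rays reaching height $h'$ we have $H\theta'\le Cg/H=o(1)$.

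Let $A$ be the set of bases of the other rays in the channel. By (2.4), the integral of $\Delta V$ between heights $h'$ and $h'+w$ is at least $cwH\int_A\theta'$. Integration against a cutoff bounds this integral by $Cm\delta^2$. Thus $H\int_A\theta'=o(\delta)$, which proves (ii).

*Step 2. The first walls.* By Lemma 4.1, $\int2g/R^2\le C\varepsilon^{.9}$, while $g\ge c\varepsilon^2$ on $[-d,-d/2]$ and on $[2d,3d]$. Each of these intervals therefore carries a ray of length at least $c\varepsilon^{1.3}$. These two rays reach height $3H$ and bound a channel of width at most $5d$. On its base, $g\ge\frac12\varepsilon^{2.2}\hat g$.

*Step 3. Induction along the Cantor set.* To each stage-$k$ interval in the construction of $E$, attach two *flanks*: the points outside it at distance $4^{-k-3}d$ from its endpoints. Within distance $4^{-k-4}d$ of a flank we have $\Psi(t/d)\le C(1+k^2)$. These neighbourhoods lie between the flanks of the parent interval.

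Write $L=\log(1/\varepsilon)$. By Step 1 and induction, the stage-$k$ flanks carry rays reaching height

$$3H-Cd\sum_{i\le k}2^{-i}(i^2+L).$$

Below that height, the channel between the two flanks of a stage-$k$ interval has width at most $C2^{-k}d$. The channel between the two stage-$k$ flanks inside a gap deleted at stage $k$ has width at most $C4^{-k}d$. The total loss of height is at most $CdL$.

*Step 4. The remaining points.* Let $t\in[0,d]\setminus E$.

If $t$ is in or near the middle half of a stage-$k$ gap, apply Step 1 in the channel inside that gap. There $w\le C4^{-k}d$, $\delta\approx4^{-k}d$ and $\Psi\le C4^k$. The further loss is at most $CdL$.

Otherwise, take the largest $k$ with $\operatorname{dist}(t,E)\le4^{-k-4}d$, and use a stage-$k$ channel containing $t$. If there is no such $k$, use the channel of Step 2. Now $\delta\approx4^{-k}d$ and $\Psi\le C(1+k^2)$, so the further loss is again at most $CdL$.

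Since $dL=o(H)$, all these rays reach height $2H$. Taking limits covers the points of $E$. ∎

## 5. Proof of Theorem 1.1

### 5.1. Realizing the prescribed distortion

For $(\mu,q)\in\mathcal G$, read off from the minimizer the map

$$T(\mu,q)=(\theta,b_T),\qquad b_T=y-3\big(\xi^\perp\cdot(\gamma-x_0)\big)\xi^\perp\quad\text{on }[0,d].$$

It is defined so that $Y_{\theta(t),b_T(t)}(\gamma(t))=y(t)$. By (2.2), Lemma 4.1 and Proposition 4.2,

$$d|\theta'|+|b_T'|\le Cg/H\le C\varepsilon^{.59}.\tag{5.1}$$

Lemmas 3.1 and 4.1 supply the required bounds at $t=0$. Hence $T(\mu,q)\in\mathcal K$. The map $T$ is continuous on $\mathcal G$, because $y$ is continuous in the parameters and limits of rays of length at least $H$ lie in rays.

Suppose $(\mu,q)\in\mathcal G$ and $T(\mu,q)=q$. By (3.3),

$$g-g_{\mu,q}=\big(Y_{q(t)}(\gamma)-Y_{\mathcal Sq(t)}(\gamma)\big)\cdot\nu .$$

This vanishes on $E$. On each interval $I$ of the partition, (5.1) bounds it by $C\varepsilon^2H^{-1}\sup_Ig$. The target $g_{\mu,q}$ varies by a factor of at most $4$ on $I$. Therefore

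$$\tfrac12g_{\mu,q}\le g\le2g_{\mu,q}\quad\text{on }[0,d].\tag{5.2}$$

Since $g_{\mu,q}\ge\varepsilon^{2.1}\hat g_\mu$, such a fixed point lies in the relative interior of $\mathcal G$.

Fix $\mu_0\in(0,1)$. By Dugundji's theorem [D], the restriction of $T$ to $\mathcal G\cap\{\mu\ge\mu_0\}$ extends to a continuous map $[\mu_0,1]\times\mathcal K\to\mathcal K$.

We now use Browder's continuation theorem [B]. It states that a continuous one-parameter family of self-maps of a compact convex subset of a Banach space has a connected set of fixed points projecting onto the whole parameter interval.

This connected set meets $\mathcal G$ at $\mu=1$. Its intersection with $\mathcal G$ is relatively closed, and we have just seen that it is relatively open. So it lies in $\mathcal G$, and there is a fixed point in $\mathcal G$ with $\mu=\mu_0$.

Let $\mu_0\to0$ along a subsequence on which $q$ converges, and take $\Omega=\Omega_{0,q}$. The bound $R\ge H$, the identity $q=(\theta,b_T)$, and the inequalities (5.1) and (5.2) pass to the limit. In particular $|q'|\le\text{const}\cdot\hat g$. By (3.2), $\partial\Omega$ is $C^\infty$.

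Take $J=\gamma((0,d))$, and identify $E$ with $\gamma(E)$. By (5.2), the rays are stray over $E$ and tame over $J\setminus E$. By Lemma 2.1(a), the stray rays have area $\int_ER\cos\alpha\,dt>0$. By (2.1), $\Delta u$ is bounded near each ray based in $J$, so the convex function $u$ is $C^{1,1}$ there.

Problem (1.1) is invariant under rotations, and a rotation by $\pi/4$ places $\Omega$ in $(0,\infty)^2$. This proves parts (1) and (2).

### 5.2. The free boundary contains a comb

From now on $\varepsilon$ is fixed, and constants may depend on it. By Lemma 2.1(b), the equations (2.2) hold on $[0,d]$ for the limiting domain. So Lemma 4.1 and formula (2.4) apply to it.

**Lemma 5.1 (Tip heights oscillate in every small gap).** *There is $c_*>0$ such that, in every sufficiently short gap of $E$, the heights of the tips oscillate by more than $c_*d$.*

*Proof.* Consider a gap of length $ad$, and suppose all its tips have heights in $[h,h+c_*d]$. The region over the gap above height $h+c_*d$ then lies in $\Omega_2$, within $U$.

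Let $t_1<t_2$ be the midpoints of the two dips. In the strip over each dip, (2.4) and (5.2) give $0\le\Delta V\le Ce^{-1/a}$. Also $V\ge0$, and $V=0$ below height $h$.

Apply Harnack's inequality along the line from $t_i$, using balls of radius comparable to $ad$. At most $C_0(c_*/a+1)$ balls are needed to pass height $h+c_*d+2ad$, where $C_0$ is absolute. If $c_*$ is a small absolute constant, we obtain $V\le Ce^{-1/(2a)}$ on these balls.

Let $x^i$ be the point of height $h+c_*d+ad$ on the line from $t_i$. By (5.1), $Du_1$ differs from $Y_{q(t_i)}$ by at most $Ce^{-1/a}$ over the dip. Interior estimates for harmonic functions give

$$\big|D^2u(x^i)-3\,\xi^\perp(t_i)\otimes\xi^\perp(t_i)\big|\le Ce^{-1/(3a)},\qquad i=1,2 .$$

The second derivative of $u$ in the fixed direction $\xi(t_1)$ is nonnegative and harmonic in $\Omega_2$. The points $x^1$ and $x^2$ are joined there by a Harnack chain of bounded length. Hence

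$$\sin^2\big(\theta(t_2)-\theta(t_1)\big)\le Ce^{-1/(3a)} .$$

However, $\zeta$ vanishes on an interval between the dips, so

$$\theta(t_2)-\theta(t_1)=\int_{t_1}^{t_2}\frac{2g}{R^2}\,dt\ge c\,a\,e^{-C\log^2a}.$$

For small $a$ these two bounds are incompatible. ∎

Let $t\in E$, and let $h(t)$ be the height of its tip. Arbitrarily short gaps accumulate at $t$, and the tip height is upper semicontinuous. By Lemma 5.1, there are $t_k\to t$ with
$$\limsup_k h(t_k)\le h(t)-c_*d .$$

Beyond their tips, the lines from $t_k$ run through $\Omega_2$. So the part of the ray from $t$ between heights $h(t)-c_*d$ and $h(t)$ lies in $\Gamma$. By Lemma 2.1(a), these segments fill positive area. This proves part (3). ∎

## 6. Proof of Theorem 1.2

For a ray $\ell$, let $Q_\ell$ be its supporting affine function plus $\frac32$ times the squared distance to its line. Let $\ell_0$ be the given stray ray, based at $\gamma(0)$. Put

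$$G(t)=\big(DQ_{\ell_0}(\gamma)-\gamma\big)\cdot\nu .$$

Fix a norm on quadratic polynomials. A ray $\ell$ based at $\gamma(t)$ then has distortion

$$g=G(t)+O\big(\|Q_\ell-Q_{\ell_0}\|\big).\tag{6.1}$$

**Lemma 6.1 (Nearby rays have nearby quadratics).** *Fix $k\ge2$ and a positive $r$ less than the length of $\ell_0$. Let $\ell$ be a ray based at $\gamma(t)$ whose initial segment of length $r$ is sufficiently close to that of $\ell_0$. Let $M$ be the supremum of $|g|$ over the rays of length at least $r/4$ starting between $\ell_0$ and $\ell$. Then*

$$\|Q_\ell-Q_{\ell_0}\|\le C_{r,k}\big(|t|M+|t|^k\big).$$

*Proof.* Put $p=Q_\ell-Q_{\ell_0}$, which is a harmonic polynomial. Fix a ball $B\Subset\Omega$ of radius at most $r/8$, centred on $\ell_0$ at distance $r/2$ from its base. In $B$, the channel between the two rays has width $w\le C(|t|+\|p\|)$.

A bunch meeting this channel in $B$ has product close to that of $\ell_0$, and so it lies close to $\ell_0$. It is therefore a point, or a ray of length at least $r/4$ that starts in the channel. By (2.1), $|\Delta u-3|\le CM$ there. Also $M\to0$ as $\ell$ approaches $\ell_0$.

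Extend $u$ from the channel by $Q_{\ell_0}$ on one side and by $Q_\ell$ on the other. The result is $C^{1,1}$ in $B$. Subtracting a Newtonian potential, we can write it as

$$Q_{\ell_0}+h+O(wM),$$

with $h$ harmonic and uniformly bounded. Thus $h=O(wM)$ on one side of the channel, and $h=p+O(wM)$ on the other.

By the mean value property, the supremum of $|h|$ on a slightly smaller ball is at most $C(\|p\|+wM)+Cw\sup_B|h|$. Repeating this $k$ times gives

$$|h|\le C(\|p\|+wM+w^k)\quad\text{on }\tfrac12B .$$

Suppose $\|p\|/(wM+w^k)\to\infty$ along a sequence of rays approaching $\ell_0$. Then a subsequence of $h/\|p\|$ converges to a harmonic function that vanishes on half of $\frac12B$ and equals a nonzero polynomial on the other half. This is impossible.

Hence $\|p\|\le C(wM+w^k)$. Substitute $w\le C(|t|+\|p\|)$, and absorb the terms containing $\|p\|$, using that $M$ and $\|p\|$ are small. ∎

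Let $\ell\ne\ell_0$ be a stray ray close to $\ell_0$, based at $\gamma(t)$. Lemma 6.1 shows that $t\ne0$. Let $\bar G$ be the maximum of $|G|$ between $0$ and $t$. Let $M_i$ be the supremum of $|g|$ over the rays of length at least $4^{-i}r$ starting between $\ell_0$ and $\ell$.

By (6.1) and Lemma 6.1,

$$M_i\le\bar G+C\big(|t|M_{i+1}+|t|^k\big),\qquad 1\le i\le k .$$

It follows that $M_1\le C(\bar G+|t|^k)$. Since $\ell$ is stray, one more application gives

$$|G(t)|\le C\big(|t|\,\bar G+|t|^k\big).$$

This holds along a sequence $t\to0$, for every $k$. It is incompatible with $G$ vanishing to finite order at $0$. This proves the first assertion.

Now let $\partial\Omega$ be real-analytic, so that $\Omega$ is strictly convex. If there were uncountably many stray rays, one with nonzero product would be a limit of the others. Then $G$ would vanish on all of $\partial\Omega$. But

$$\int_{\partial\Omega}G\,dt=\int_\Omega\operatorname{div}(DQ_{\ell_0}-x)\,dx=|\Omega|>0 .$$

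This contradiction completes the proof. ∎
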